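\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rich}{\mathcal{R}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\target}{target}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Cluster structures in Schubert varieties via unique factorization]
{Cluster structures in Schubert and skew Schubert varieties via unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

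\begin{abstract}
In this article we give a short proof of the theorem of Serhiyenko, Sherman-Bennett and Williams that target labelings of plabic graphs define cluster structures in open Schubert and skew Schubert varieties. The coordinate ring of such a variety is a localized polynomial ring. We show that each of its variables is, up to a unit, a face label of some plabic graph, and that no mutable label is common to all of the graphs. The first fact gives one inclusion, and the second gives the other by the Laurent phenomenon and unique factorization. The proof uses no categorification, twist map or local acyclicity, and it never computes a quiver.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give an elementary proof that the coordinate ring of an open Schubert or skew Schubert variety in the Grassmannian is the cluster algebra of a plabic graph. Cluster algebras are due to Fomin and Zelevinsky \cite{FZ}, and plabic graphs to Postnikov \cite{Pos}. Scott \cite{Sco} treated the Grassmannian itself. Muller and Speyer \cite{MS} conjectured an extension to all open positroid varieties, and Serhiyenko, Sherman-Bennett and Williams \cite{SSW} proved it for Schubert varieties, along with a variant for skew Schubert varieties.

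The proof in \cite{SSW} starts from the cluster structure which Leclerc \cite{Lec} obtained from the preprojective algebra. It determines the summands of a cluster-tilting module and the irreducible morphisms between them, and then matches the result with a plabic graph. Galashin and Lam \cite{GL} went on to prove the conjecture for all positroid varieties. They use Leclerc's theorem for one inclusion, and the twist map and local acyclicity for the other. Fraser and Sherman-Bennett \cite{FS} extended their result to relabeled graphs. Another route goes through the cluster structures on braid varieties \cite{CGGLSS, GLSS} and their comparison with plabic graphs \cite{CLSW}. For more recent categorical work see \cite{Pre, Rio}.

We show that the theorems of \cite{SSW} need none of this machinery. We use the Laurent phenomenon, four standard combinatorial facts about plabic graphs, and Gaussian elimination. In particular we do not assume Scott's theorem. The argument depends on the coordinate ring being a localized polynomial ring, and we make no claim about other positroid varieties.

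\subsection{Notation for the flag variety and the Grassmannian}

We keep the conventions of \cite{SSW}. Fix $0<k<n$, and write $[a,b]=\{a,\dots,b\}$ (empty if $a>b$) and $[a]=[1,a]$. Let $B$, $B^+$ and $U$ be the lower triangular, upper triangular and upper unitriangular subgroups of $\GL_n(\C)$. For $w\in S_n$ let $\ell(w)$ be its length and $\dot w$ the matrix with $\dot w e_j=e_{w(j)}$. The longest permutation is $w_0$. We often regard a permutation $\sigma$ as the word $\sigma(1)\cdots\sigma(n)$. The \emph{open Richardson variety} is
\[
\Rich_{v,w}=B\backslash (B\dot vB^+\cap B\dot wB),
\]
and $\pi_k\colon B\backslash\GL_n\to Gr_{k,n}$ takes the span of the first $k$ rows. For a $k$-subset $J\subseteq[n]$, the Pl\"ucker coordinate $\Delta_J$ is the maximal minor in the columns $J$, taken in increasing order. For $X\subseteq Gr_{k,n}$, we write $\widehat X$ for the affine cone over $X$, without the origin.

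Let $W^K_{\max}$ be the set of $v\in S_n$ such that $v^{-1}$ is decreasing on $[k]$ and on $[k+1,n]$. If $v\in W^K_{\max}$ and $w=xv$ is \emph{length-additive}, meaning $\ell(w)=\ell(x)+\ell(v)$, then $\pi_k(\Rich_{v,w})$ is an (open) \emph{skew Schubert variety}.

Given a Young diagram $\lambda$ in a $k\times(n-k)$ rectangle, number the steps of its border path $1,\dots,n$ from northeast to southwest. Let $v\in W^K_{\max}$ be the element for which $v^{-1}([k])$ is the set of vertical steps. The (open) \emph{Schubert variety} is $X^\circ_\lambda=\pi_k(\Rich_{v,w_0})$. The permutation $\pi^\swarrow_\lambda=v^{-1}w_0$ lists the horizontal steps and then the vertical steps, each in increasing order. Its fixed points are colored black if they lie in $[n-k]$, and white otherwise.

\subsection{The main result}

The following are \cite[Theorems 1.5 and 1.6]{SSW}. The seeds which appear in them are defined in Section~\ref{sec:background}.

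\begin{theorem}\label{thm:main}
If $G$ is a reduced plabic graph with trip permutation $\pi^\swarrow_\lambda$, then
$\C[\widehat{X^\circ_\lambda}]=\A(\Sigma^{\target}_G)$.
\end{theorem}

We deduce this from the statement for skew Schubert varieties.

\begin{theorem}\label{thm:main2}
Let $v\in W^K_{\max}$ and let $w=xv$ be length-additive. Let $G$ be a reduced plabic graph with trip permutation $x^{-1}$, whose lollipops are white exactly when they lie in $[k]$. Then
\[
\C[\widehat{\pi_k(\Rich_{v,w})}]=\A(\Sigma^{\target}_{v^{-1}(G)}).
\]
\end{theorem}

Here is the idea. The permutation $x$ determines a Young diagram $\mu$. The entries of the echelon form which lie in $\mu$ are independent coordinates on the variety, and the face labels are minors in these entries, hence primes. Each entry is a face label of some graph, so the cluster algebra contains the coordinate ring. By the Laurent phenomenon, a prime in the denominator of a cluster variable must be a face label of \emph{every} graph. Weak separation shows that such a label is frozen, which gives the other inclusion.

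\begin{remark}\label{rem:credit}
Several ingredients come from earlier work. Exhibiting generators as face labels was Scott's method for the Grassmannian \cite{Sco}. Proving regularity by comparing denominators in several clusters is the idea of the Starfish lemma \cite[Chapter 6]{FWZ}, and our version is closest to the factoriality criterion of Geiss, Leclerc and Schr\"oer \cite[Theorem 4.1]{GLS13}. Those authors had earlier constructed cluster structures on Schubert cells by categorical methods \cite{GLS11}. The graph in Lemma~\ref{lem:rectangles}, the derivation of \eqref{eq:plucker} from weak separation, and the reflection in Section~\ref{sec:reflect} all appear in \cite{SSW}; we prove what we need about them. What replaces Leclerc's theorem here is Lemma~\ref{lem:entries} and Corollary~\ref{cor:common}, together with the elimination in Proposition~\ref{prop:coordinates}.
\end{remark}

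\subsection{Outline of the paper}

Section~\ref{sec:background} states the results we quote on cluster algebras and plabic graphs. In Section~\ref{sec:bridges} we construct plabic graphs with prescribed face labels, and in Section~\ref{sec:algebra} we use them to identify the cluster algebra with a localized polynomial ring. In Section~\ref{sec:geometry} we identify the coordinate ring of a skew Schubert variety with the same ring. Section~\ref{sec:proofs} proves Theorem~\ref{thm:main2} and then Theorem~\ref{thm:main}.

\section{Background on cluster algebras and plabic graphs}\label{sec:background}

\subsection{Background on cluster algebras}

A \emph{seed} $\Sigma$ in a field $\F\supseteq\C$ is a quiver with mutable and frozen vertices, labeled by algebraically independent generators $x_i$ of $\F$. Mutation at a mutable vertex $i$ mutates the quiver and replaces $x_i$ by the element $x_i'$ with
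\[
x_ix_i'=\prod_{i\to j}x_j+\prod_{j\to i}x_j .
\]
The \emph{cluster algebra} $\A(\Sigma)$ is the $\C$-algebra generated by the variables of all seeds mutation equivalent to $\Sigma$ and by the inverses of the frozen variables. It does not change if all arrows are reversed. We need one theorem about it.

\begin{theorem}[Laurent phenomenon {\cite[Theorem 3.1]{FZ}}]\label{thm:laurent}
Every element of $\A(\Sigma)$ is a Laurent polynomial in the variables of any seed mutation equivalent to $\Sigma$.
\end{theorem}

\subsection{Background on plabic graphs}

We refer to \cite{Pos} or \cite[Chapter 7]{FWZ} for reduced plabic graphs and their moves. Boundary vertices are numbered $1,\dots,n$ clockwise, and \emph{gap $a$} is the boundary arc from $a$ to $a+1$ (modulo $n$). Trips turn maximally left at white vertices and maximally right at black vertices. The trip starting at $a$ ends at its \emph{target} $\sigma_G(a)$. This defines the \emph{trip permutation} $\sigma_G$, whose fixed points are lollipops and are decorated by their colors.

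The (target) \emph{label} of a face consists of the white lollipops and the targets of those non-lollipop trips which have the face on their left. The quiver $Q(G)$ has a vertex for each face, frozen if the face touches the boundary. Its arrows cross the edges of $G$ with the white endpoint on the left and the black endpoint on the right; $2$-cycles and arrows between frozen vertices are removed. Placing $\Delta_J$ at each face with label $J$ gives $\Sigma^{\target}_G$. Applying $v^{-1}$ to the boundary vertices replaces $\Delta_J$ by $\Delta_{v^{-1}(J)}$ and gives $\Sigma^{\target}_{v^{-1}(G)}$.

Two $k$-subsets $I,J$ are \emph{weakly separated} if there are no $a<b<c<d$ which lie alternately in $I\setminus J$ and $J\setminus I$. We use the following four facts about reduced plabic graphs.

\begin{enumerate}
\item[(P1)] Two reduced graphs are related by moves if and only if they have the same decorated trip permutation \cite[Theorem 13.4]{Pos}.

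\item[(P2)] The face labels of a reduced graph have the same size and are pairwise weakly separated \cite[Theorem 1.5]{OPS}. (We do not use the purity theorem of \cite{OPS}, or the existence of a graph for a given weakly separated collection.)

\item[(P3)] A square move mutates $Q(G)$ at the square face and changes only the label of that face. This label changes from $Lac$ to $Lbd$, where the four neighboring faces are labeled $Lab$, $Lbc$, $Lcd$, $Lad$ in this order and their arrows to the square alternate in direction. Here $Lab$ means $L\sqcup\{a,b\}$. The other moves change neither the quiver nor the labels. See \cite{Sco}, \cite[Section 6]{OPS} and \cite[Chapter 7]{FWZ}.

\item[(P4)] Put $f_G(a)=\sigma_G(a)+n$ if $\sigma_G(a)<a$ or $a$ is a white lollipop, and $f_G(a)=\sigma_G(a)$ otherwise. If $a<n$ and $f_G(a)>f_G(a+1)$, then adding a bridge at gap $a$ gives a reduced graph and exchanges these two values of $f_G$ \cite[Proposition 2.5]{Kar}.
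\end{enumerate}

In (P4), a \emph{bridge} is an edge from a new white vertex on the boundary edge at $a$ to a new black vertex on the boundary edge at $a+1$. A lollipop at $a$ (necessarily white) or at $a+1$ (necessarily black) serves as the endpoint itself. Vertices of degree two are inserted to keep the graph bipartite.

In (P3), weak separation says that the chords $ab$, $cd$ do not cross, and neither do $bc$, $ad$. So $ac$ crosses $bd$, and the exchange relation of a square move is the three-term Pl\"ucker relation
\begin{equation}\label{eq:plucker}
\Delta_{Lac}\Delta_{Lbd}=\Delta_{Lab}\Delta_{Lcd}+\Delta_{Lbc}\Delta_{Lad}.
\end{equation}

\subsection{Diagrams and permutations}

A \emph{box} is a pair $(p,q)\in[k]\times[k+1,n]$. A \emph{diagram} is a set $\mu$ of boxes which contains $[p,k]\times[k+1,q]$ whenever it contains $(p,q)$. Thus it is a Young diagram with its corner at $(k,k+1)$. Diagrams are in bijection with shuffles of the words $1\cdots k$ and $(k+1)\cdots n$: the shuffle $\sigma_\mu$ is determined by the rule that, for each box $(p,q)$,
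\[
q\text{ precedes }p\text{ in }\sigma_\mu\iff(p,q)\in\mu .
\]

\begin{lemma}\label{lem:perm}
Let $v\in W^K_{\max}$ and let $w=xv$ be length-additive. Put
\[
\mu=\{(p,q): p<q,\ x(p)>x(q)\},\qquad
\nu=\{(p,q): p<q,\ v^{-1}(p)<v^{-1}(q)\}.
\]
Then $\mu\subseteq\nu$ are diagrams and $x^{-1}=\sigma_\mu$. For $p,q\in[n]$, we have both $x(p)<x(q)$ and $v^{-1}(p)<v^{-1}(q)$ if and only if $(p,q)\in\nu\setminus\mu$.
\end{lemma}

\begin{proof}
Since $v^{-1}$ decreases on $[k]$ and on $[k+1,n]$, the set $\nu$ is a diagram. Length-additivity says that no pair is an inversion of both $x$ and $v^{-1}$, that is, $\mu\subseteq\nu$. Hence $x$ increases on $[k]$ and on $[k+1,n]$, so $x^{-1}$ is a shuffle, and its diagram is $\mu$. The last claim is immediate if $p\le q$. If $p>q$, the two inequalities would put $(q,p)$ in $\mu\setminus\nu$, which is empty.
\end{proof}

\section{Obtaining face labels from bridges}\label{sec:bridges}

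Throughout this section and the next we fix a diagram $\mu$.

\begin{definition}
A reduced plabic graph $G$ is \emph{admissible} if $f_G(a)>n$ exactly when $\sigma_G(a)\le k$. Let $\G_\mu$ be the set of admissible graphs with trip permutation $\sigma_\mu$.
\end{definition}

In a shuffle, a letter $p\le k$ has position at least $p$, and a letter $q>k$ has position at most $q$. So $\G_\mu$ consists of the reduced graphs with trip permutation $\sigma_\mu$ whose lollipops are white exactly when they lie in $[k]$. These are the graphs of Theorem~\ref{thm:main2}, and by (P1) they form one move-equivalence class.

Order the letters by $k+1\prec\dots\prec n\prec 1\prec\dots\prec k$, and write $\sd$ for symmetric difference.

\begin{lemma}\label{lem:bridge}
Let $G$ be admissible, with $\sigma_G(a)\succ\sigma_G(a+1)$. Adding a bridge at gap $a$ gives an admissible graph and exchanges these two letters. The old faces keep their labels. If $I$ was the label at gap $a$, then the new face has label $I\sd\{\sigma_G(a),\sigma_G(a+1)\}$.
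\end{lemma}

\begin{proof}
The first claim is (P4). The trips leaving $a$ and $a+1$ now cross the bridge and follow each other's old routes, and no other trip changes. So the trip with a given target has each old face on the same side as before. This is consistent with the convention for lollipops: a white lollipop at $a$ becomes a trip $a+1\to a$ with all old faces on its left, and a black lollipop at $a+1$ becomes a trip $a\to a+1$ with all old faces on its right. Finally, the bridge separates the new face from the face labeled $I$, and the two trips along it have targets $\sigma_G(a)$ and $\sigma_G(a+1)$.
\end{proof}

For a box $(p,q)$ and for $a\in[n]$, define
\begin{gather*}
J(p,q)=[p-1]\cup[p+q-k,\,q],\qquad E(p,q)=([k]\setminus\{p\})\cup\{q\},\\
I_a=[k]\sd[a]\sd\sigma_\mu([a]).
\end{gather*}
Note that $I_n=[k]$. We first recover the labels of the rectangles seed of \cite{SSW}.

\begin{lemma}\label{lem:rectangles}
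There is a graph $G_0\in\G_\mu$ with $|\mu|+1$ faces, labeled by $[k]$ and by the sets $J(b)$ for $b\in\mu$. Its label at gap $a$ is $I_a$. If $J(p,q)$ labels an interior face, then $(p-1,q+1)\in\mu$.
\end{lemma}

\begin{proof}
For the empty diagram take the graph with white lollipops $[k]$ and black lollipops $[k+1,n]$. Now add the boxes of $\mu$ one at a time, keeping a diagram at each stage. Just before $(p,q)$ is added, the letters $p,q$ are adjacent in the shuffle and are preceded by $[p-1]\cup[k+1,q-1]$. So they occupy positions $a,a+1$, where $a=p+q-k-1$. Since $p\succ q$, we can exchange them by a bridge at gap $a$. Both $I_a$ and the label at gap $a$ change by symmetric difference with $\{p,q\}$, and nothing changes at the other gaps. Hence the boundary labels are as claimed, and the new face has label
\[
[k]\sd[a]\sd\bigl([p-1]\cup[k+1,q]\bigr)=[p-1]\cup[a+1,q]=J(p,q).
\]
This face leaves the boundary only if another bridge is later added at gap $a$. In that case $\mu$ contains $(p-i,q+i)$ for some $i\geq1$, and so it contains $(p-1,q+1)$.
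\end{proof}

The next lemma will be used for both inclusions.

\begin{lemma}\label{lem:entries}
For each $b\in\mu$, some graph $G_b\in\G_\mu$ has a face labeled $E(b)$.
\end{lemma}

\begin{proof}
Let $b=(p,q)$. Let $H$ consist of a path joining the boundary vertices $p$ and $q$, with lollipops elsewhere, white in $[k]$ and black in $[k+1,n]$. Then $H$ is admissible, its two faces are labeled $[k]$ and $E(b)$, and $\sigma_H$ is the transposition of $p$ and $q$. If $(p',q')$ is a box and $q'$ precedes $p'$ in $\sigma_H$, then $p'\geq p$ and $q'\le q$, so $(p',q')\in\mu$. In other words,
\begin{equation}\label{eq:invariant}
p'\text{ precedes }q'\text{ in }\sigma_H\text{ for every box }(p',q')\notin\mu .
\end{equation}

We now sort $\sigma_H$ into $\sigma_\mu$ by adding bridges. If $\sigma_H\ne\sigma_\mu$, then some adjacent letters $r=\sigma_H(a)$ and $s=\sigma_H(a+1)$ occur in the opposite order in $\sigma_\mu$. The only pairs of letters in $\prec$-decreasing order in $\sigma_\mu$ are the boxes outside $\mu$. So if $r\prec s$, then $(s,r)$ would be such a box, contradicting \eqref{eq:invariant}. Therefore $r\succ s$, and Lemma~\ref{lem:bridge} lets us exchange $r$ and $s$ while keeping the label $E(b)$. This puts one more pair of letters in the order it has in $\sigma_\mu$, and affects no other pair. Hence \eqref{eq:invariant} persists, and after finitely many steps we reach a graph in $\G_\mu$.
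\end{proof}

\begin{corollary}\label{cor:common}
A set which labels a face of every graph in $\G_\mu$ is one of $I_1,\dots,I_n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rectangles}, any other label of $G_0$ has the form $J=J(p,q)$ with $b=(p-1,q+1)\in\mu$. We have $p-1<p<q<q+1$, with
\[
p-1,\ q\in J\setminus E(b)\qquad\text{and}\qquad p,\ q+1\in E(b)\setminus J .
\]
So $J$ and $E(b)$ are not weakly separated, and by (P2) $J$ is not a label of $G_b$.
\end{proof}

\begin{example}\label{ex:running}
Let $k=2$, $n=5$, and let $\mu$ contain every box except $(1,5)$, so that $\sigma_\mu=34152$. The graph $G_0$ has boundary labels $23,34,14,15,12$ and one interior label $J(2,3)=13$. For $b=(1,4)$ we begin with the labels $12$ and $E(b)=24$, and sort:
\[
42315\to43215\to34215\to34125\to34152 .
\]
The four bridges create the labels $34,23,14,15$. As predicted, $13$ is not a label of $G_b$.
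\end{example}

\section{The cluster algebra associated to a diagram}\label{sec:algebra}

Let $Z=(z_{pq})$ be a matrix of indeterminates indexed by all boxes, and let $t$ be one more indeterminate. For a $k$-subset $J$ put
\[
P_J=t\,\Delta_J(\mathrm{Id}_k\mid Z),\qquad \supp J=([k]\setminus J)\times(J\setminus[k]).
\]
Then $P_J$ is $\pm t$ times the determinant of the square submatrix of $Z$ on $\supp J$. In particular $P_J\neq0$, $P_{[k]}=t$ and $P_{E(b)}=\pm tz_b$. Let
\[
S_\mu=\C[t^{\pm1}][z_b: b\in\mu],
\]
a unique factorization domain, and let $\F_\mu$ be its fraction field. A generic determinant is irreducible and involves each of its entries. Therefore:
\begin{itemize}
\item $P_J\in\F_\mu$ if and only if $\supp J\subseteq\mu$;
\item the $P_J$ with $\emptyset\neq\supp J\subseteq\mu$ are pairwise non-associate primes of $S_\mu$.
\end{itemize}
Since $\supp J(p,q)\subseteq[p,k]\times[k+1,q]$, every label of $G_0$ has support in $\mu$. So we may define
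\[
R_\mu=S_\mu[P_{I_1}^{-1},\dots,P_{I_n}^{-1}].
\]
For $G\in\G_\mu$, let $\Sigma_G$ be the quiver $Q(G)$ with $P_J$ placed at each face with label $J$.

\begin{proposition}\label{prop:algebra}
Let $G\in\G_\mu$. Then every face label of $G$ has support in $\mu$, $\Sigma_G$ is a seed in $\F_\mu$, and $\A(\Sigma_G)=R_\mu$.
\end{proposition}

\begin{proof}
The $P_J$ satisfy \eqref{eq:plucker}. So by (P1) and (P3), the field generated by the variables of $\Sigma_G$ is the same for all $G\in\G_\mu$, and so is the number of faces. Taking $G_0$ shows that this field lies in $\F_\mu$ and contains $t$, and that there are $|\mu|+1$ faces. Taking $G_b$ shows that the field contains $tz_b$ for each $b\in\mu$. Hence it equals $\F_\mu$, which has transcendence degree $|\mu|+1$. This proves the first two claims. By (P1), (P3) and \eqref{eq:plucker} the seeds $\Sigma_G$ are mutation equivalent. They define a single cluster algebra $\A$, whose frozen variables are the $P_{I_a}$.

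The algebra $\A$ contains all $P_{I_a}^{\pm1}$, among them $t^{\pm1}$. By Lemma~\ref{lem:entries} it contains $tz_b$ for all $b\in\mu$. Thus $R_\mu\subseteq\A$.

Conversely, write $f\in\A$ as a fraction in lowest terms over $S_\mu$, and let $\rho$ be a prime factor of the denominator. By Theorem~\ref{thm:laurent}, every graph in $\G_\mu$ has a label $J$ such that $\rho$ divides $P_J$. Since $P_{[k]}$ is a unit and the other $P_J$ are pairwise non-associate primes, this label $J$ is the same for all the graphs. By Corollary~\ref{cor:common} it is some $I_a$. So $\rho$ is invertible in $R_\mu$, and $f\in R_\mu$.
\end{proof}

\section{Coordinates on a skew Schubert variety}\label{sec:geometry}

Let $v$, $w=xv$ and $\mu\subseteq\nu$ be as in Lemma~\ref{lem:perm}, and put $X=\pi_k(\Rich_{v,w})$. A point of $\widehat{Gr}_{k,n}$ with $\Delta_{v^{-1}([k])}\ne0$ can be written uniquely as $t$ times the Pl\"ucker vector of $(\mathrm{Id}_k\mid Z)\dot v$. We use $t\in\C^*$ and the entries of $Z$ as coordinates on this chart.

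\begin{proposition}\label{prop:coordinates}
The cone $\widehat X$ lies in this chart, and the functions $t$ and $z_b$, $b\in\mu$, identify $\C[\widehat X]$ with $R_\mu$.
\end{proposition}

\begin{proof}
We use the usual echelon forms for Bruhat cells,
\[
B\dot vB^+=B\,(U\cap\dot vB^+\dot v^{-1})\,\dot v,\qquad
B\dot wB=B\,(U\cap\dot wB\dot w^{-1})\,\dot w .
\]
By the definition of $\nu$, the group $U\cap\dot vB^+\dot v^{-1}$ consists of the matrices
\[
u=\begin{pmatrix}\mathrm{Id}_k&Z\\0&\mathrm{Id}_{n-k}\end{pmatrix}
\qquad\text{with } z_b=0\text{ for }b\notin\nu .
\]
So $X$ is the set of row spans of $(\mathrm{Id}_k\mid Z)\dot v$, for those $u$ of this form with $u\dot v\in B\dot wB$. The last condition says that $h=u\dot x^{-1}$ lies in $BU$, and that the $(a,c)$ entry of its factor in $U$ vanishes whenever $a<c$ and $w^{-1}(a)<w^{-1}(c)$. By Lemma~\ref{lem:perm}, these positions $(a,c)$ are the pairs $(x(p),x(q))$ with $(p,q)\in\nu\setminus\mu$.

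Column $a$ of $h$ is column $\sigma_\mu(a)$ of $u$. Let $D_a(j)$ be the minor of $u$ in rows $[a]$ and columns $\sigma_\mu(1),\dots,\sigma_\mu(a-1),j$, in this order, and put $d_a=D_a(\sigma_\mu(a))$. By Gaussian elimination, $h\in BU$ if and only if its leading principal minors $d_a$ are nonzero, and then its factor in $U$ has $(a,c)$ entry $D_a(\sigma_\mu(c))/d_a$. Thus, among matrices $Z$ vanishing outside $\nu$, the variety $X$ is defined by
\begin{equation}\label{eq:conditions}
d_a\ne0\quad(a\in[n]),\qquad\qquad D_{x(p)}(q)=0\quad((p,q)\in\nu\setminus\mu).
\end{equation}

Consider first the inequations. If $a\le k$, then $I_a=\sigma_\mu([a])\sqcup[a+1,k]$, and the columns $[a+1,k]$ of $u$ are unit vectors. If $a>k$, then $\sigma_\mu([a])=I_a\sqcup[k+1,a]$, and the rows $[k+1,a]$ of $u$ are unit vectors. Expanding along them gives $d_a=\pm P_{I_a}/t$ in both cases. In particular $d_a$ involves only the $z_b$ with $b\in\mu$.

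Now let $(p,q)\in\nu\setminus\mu$ and $a=x(p)$. Since $p$ precedes $q$ in $\sigma_\mu$, the letters $\sigma_\mu(1),\dots,\sigma_\mu(a-1)$ are $1,\dots,p-1$ together with some elements of $[k+1,q-1]$. The columns $1,\dots,p-1$ of $u$ are unit vectors, so $D_a(q)$ involves only the $z_{p'q'}$ with $p'\geq p$ and $q'\le q$. The entry $z_{pq}$ occurs once, in the last column. Its coefficient is found by replacing that column with $e_p$, so it is $D_a(p)=d_a$. Hence
\[
D_a(q)=d_a\,z_{pq}+(\text{a polynomial in the }z_{p'q'}\text{ with }q'-p'<q-p).
\]
By induction on $q-p$, the equations in \eqref{eq:conditions} have a unique solution for the entries in $\nu\setminus\mu$, and it is polynomial in the entries in $\mu$ and the $d_a^{-1}$. So $X$ is the graph of a regular map on the open set $\{d_1\cdots d_n\ne0\}$ of $\C^\mu$. Since $\widehat X=\C^*\times X$ in our coordinates, the proposition follows.
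\end{proof}

\begin{example}
Take $\mu$ as in Example~\ref{ex:running} and $v^{-1}=21543$, so that $\nu$ contains every box. The only equation is $D_3(5)=z_{14}z_{25}-z_{24}z_{15}=0$. It determines $z_{15}$, because $d_3=-z_{24}$ is nonzero on $X$.
\end{example}

It remains to compare the $P_J$ with the Pl\"ucker coordinates on $\widehat X$.

\begin{lemma}\label{lem:signs}
There is an automorphism $\theta$ of $R_\mu=\C[\widehat X]$ such that $\theta(P_J)=\Delta_{v^{-1}(J)}$ whenever $\supp J\subseteq\mu$.
\end{lemma}

\begin{proof}
Column $v^{-1}(j)$ of $(\mathrm{Id}_k\mid Z)\dot v$ is column $j$ of $(\mathrm{Id}_k\mid Z)$. Counting the inversions of $v^{-1}$ on $J$, we get $\Delta_{v^{-1}(J)}=(-1)^{\binom k2-m}P_J$, where $m$ is the number of boxes of $\nu$ with both coordinates in $J$. Let $c_q$ be the number of boxes in column $q$ of $\nu$, and let $s=|J\setminus[k]|=|[k]\setminus J|$. As $\supp J\subseteq\nu$ and $s(s-1)$ is even,
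\[
m=\sum_{q\in J\setminus[k]}(c_q-s)\equiv\sum_{q\in J\setminus[k]}(c_q-1)\pmod 2 .
\]
So we may take $\theta(t)=(-1)^{\binom k2}t$ and $\theta(z_{pq})=(-1)^{c_q-1}z_{pq}$. This automorphism of $S_\mu$ fixes each $P_{I_a}$ up to sign, and therefore extends to $R_\mu$.
\end{proof}

\section{The proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:main2}}\label{sec:proofs}

\subsection{The proof of Theorem~\ref{thm:main2}}

By Lemma~\ref{lem:perm} we have $x^{-1}=\sigma_\mu$, so $G\in\G_\mu$. By Proposition~\ref{prop:algebra}, the labels of $G$ have support in $\mu$, and $\Sigma_G$ is a seed with $\A(\Sigma_G)=R_\mu$. The automorphism $\theta$ of Lemma~\ref{lem:signs} carries $\Sigma_G$ to $\Sigma^{\target}_{v^{-1}(G)}$. So the latter is a seed, and by Proposition~\ref{prop:coordinates},
\[
\A(\Sigma^{\target}_{v^{-1}(G)})=\theta(R_\mu)=\C[\widehat{\pi_k(\Rich_{v,w})}].
\]
This completes the proof. \qed

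\subsection{The proof of Theorem~\ref{thm:main}}\label{sec:reflect}

Write $X^\circ_\lambda=\pi_k(\Rich_{v,w_0})$ and $\tau=\pi^\swarrow_\lambda=v^{-1}w_0$. The factorization $w_0=xv$ with $x=w_0v^{-1}$ is length-additive. Let $G^*$ be the mirror image of $G$, with the same vertex colors and with boundary vertex $i$ renamed $w_0(i)$. It is a reduced plabic graph whose boundary is again numbered clockwise.

Reflecting a path exchanges left and right, and so does reversing it. Hence a trip $i\to\tau(i)$ of $G$ becomes a trip $w_0\tau(i)\to w_0(i)$ of $G^*$ with the same faces on its left. So $G^*$ has trip permutation $w_0\tau^{-1}w_0=vw_0=x^{-1}$, and its lollipops are white exactly when they lie in $w_0([n-k+1,n])=[k]$. Thus Theorem~\ref{thm:main2} applies to $G^*$.

Applying $v^{-1}$ to the target $w_0(i)$ gives back $\tau(i)$. Therefore $v^{-1}(G^*)$ and $G$ have the same face labels, while their quivers are opposite. We conclude that
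\[
\A(\Sigma^{\target}_G)=\A(\Sigma^{\target}_{v^{-1}(G^*)})=\C[\widehat{X^\circ_\lambda}],
\]
as required. \qed

\begin{remark}
We have kept the frozen variable $\Delta_{v^{-1}([k])}=\pm t$ throughout. Setting it equal to $1$ and deleting its vertex, as is done in parts of \cite{SSW}, gives the corresponding cluster structure on $\C[X]$.
\end{remark}

\end{document}
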